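\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{Question}[thm]{Question}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\Exp{\operatorname{Exp}}
\def\Int{\operatorname{Int}}
\def\sbs{\subset}
\def\e{\varepsilon}
\def\wt{\widetilde}

\begin{document}

\title[Universal minimal spaces and the fundamental group]
{Universal minimal compact $G$-spaces and the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Pestov, the circle is the universal minimal compact
$G$-space $M_G$ of its group $G$ of orientation-preserving homeomorphisms.
We ask which manifolds can take the place of the circle when the topological
group $G$ is arbitrary. Suppose that $M_G$ is metrizable or has a non-meagre
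orbit, and that $G$ acts minimally on a closed connected manifold $X$. We
prove that the centre of $\pi_1(X)$ has finite index, and that $\pi_1(X)$ is
abelian if $X=M_G$. Both restrictions are sharp, and among aspherical
manifolds they leave only homotopy tori. On tori Pestov's theorem has an
analogue in every dimension: $\T^n$ is the only non-trivial minimal compact
space of the group of its homotopically trivial homeomorphisms that preserve a
Kronecker foliation. Finally, among compact connected ANRs with infinite
fundamental group, only the circle carries a 2-transitive action of a group
with metrizable $M_G$, and the circle is the only locally connected curve of
the form $M_G$.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a topological group. By a {\em $G$-space} we mean a space on which
$G$ acts continuously, and by a {\em $G$-map} a continuous equivariant map.
Compact spaces are Hausdorff and non-empty. A compact $G$-space is
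{\em minimal} when all its orbits are dense. Up to isomorphism, exactly one
minimal compact $G$-space admits a $G$-map to every compact $G$-space
\cite{Aus,U}. It is called {\em universal} and is denoted by $M_G$. We say
that $M_G$ is {\em small} if it is metrizable or has a non-meagre orbit. For
Polish groups the first condition implies the second, by a theorem of
Ben Yaacov, Melleray and Tsankov \cite{BMT}.

Write $H(X)$ for the homeomorphism group of a compact space $X$, with the
compact-open topology, and $H_+$ for its orientation-preserving part.
Pestov \cite{P} proved that $M_G$ is a point for $G=H_+[0,1]$ and is the
circle for $G=H_+(S^1)$. The search for analogues in higher dimensions led to
negative results. Uspenskij \cite{U} showed that no group is 3-transitive on
its universal minimal space, so that $M_{H(X)}\ne X$ if $X$ is the Hilbert
cube or a closed connected manifold of dimension $>1$. For these $X$, Gutman,
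Tsankov and Zucker \cite{GTZ} proved that $M_G$ is non-metrizable whenever
$G\sbs H(X)$ is locally transitive (that is, points can be moved to all nearby
points by elements of small support), and that $M_G$ is not small if in
addition $\dim X\ge3$. Basso, Codenotti and Vaccaro \cite{BCV} proved that
$M_{H(X)}$ is not small for the Menger curve, the Sierpi\'nski carpet, and all
closed surfaces except the sphere and the projective plane.

These theorems concern large groups of homeomorphisms. They do not say whether
a given space, for instance a surface of genus two, is $M_G$ for some other
group $G$. We give an obstruction which depends on the space alone.

By an {\em ANR} we always mean a compact connected metrizable absolute
neighbourhood retract. Closed connected manifolds and compact connected
Hilbert cube manifolds are examples. We regard the fundamental group of an ANR
$X$, which is finitely generated, as the group of deck transformations of the
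universal covering $\wt X$. A homotopy from $\mathrm{id}_X$ to itself lifts to
a homotopy from $\mathrm{id}_{\wt X}$ to a deck transformation. The deck
transformations which arise in this way form the {\em Gottlieb group} $J(X)$,
a central subgroup of $\pi_1(X)$ \cite{Go}.

\begin{thm}\label{main}
Let a topological group $G$ act minimally on an ANR $X$.
\begin{enumerate}
\item[(a)] If $M_G$ is small, then $J(X)$ has finite index in $\pi_1(X)$. In
particular, so does the centre of $\pi_1(X)$.
\item[(b)] If $X=M_G$, then $J(X)=\pi_1(X)$. In particular, $\pi_1(X)$ is
abelian.
\end{enumerate}
\end{thm}

Thus if a group acts minimally on a closed hyperbolic manifold or on the Klein
bottle, its universal minimal space is non-metrizable and has only meagre
orbits. The fundamental groups that the theorem permits are exactly those
which already occur for compact groups $G$. This gives the following
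classification.

\begin{cor}\label{cor}
Let $\mathcal A$ be the class of closed connected manifolds which admit a
minimal action of some group $G$ with small $M_G$.
\begin{enumerate}
\item A group is the fundamental group of a member of $\mathcal A$ if and only
if it is finitely generated and its centre has finite index. It is the
fundamental group of a closed connected manifold of the form $M_G$ if and only
if it is finitely generated and abelian.
\item Every aspherical member of $\mathcal A$ is homotopy equivalent to a
torus.
\item The surfaces in $\mathcal A$ are exactly the sphere, the projective
plane and the torus.
\end{enumerate}
\end{cor}

The torus $\T^n=\R^n/\Z^n$ is $M_G$ for $G=\T^n$ and for $G=H_+(S^1)^n$, but
these actions are products of one-dimensional ones. Our second result gives
an analogue of Pestov's theorem which does not reduce to the circle. Let
$n\ge2$, and let $v\in\R^n$ have rationally independent coordinates. The
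images in $\T^n$ of the lines parallel to $v$ will be called {\em leaves}. Let
$G_v\sbs H(\T^n)$ be the group of all homeomorphisms which are homotopic to
the identity and permute the leaves.

\begin{thm}\label{torus}
The universal minimal compact $G_v$-space is $\T^n$. The only other minimal
compact $G_v$-space is the point.
\end{thm}

The group $G_v$ is transitive, but it is not {\em 2-transitive}, that is,
transitive on ordered pairs of distinct points. The next theorem shows that
this is unavoidable. For spaces with infinite fundamental group it replaces
3-transitivity in \cite{U} and local transitivity in \cite{GTZ} by
2-transitivity.

\begin{thm}\label{two}
Let a topological group $G$ act 2-transitively on an ANR $X$ with infinite
fundamental group. If $M_G$ is small, then $X$ is a circle.
\end{thm}

The method also applies to spaces which are not ANRs. A {\em curve} is a
one-dimensional metrizable continuum.

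\begin{thm}\label{curves}
{\rm(a)} The circle is the only locally connected curve of the form $M_G$. In
particular, the Menger curve and the Sierpi\'nski carpet are not universal
minimal spaces of any topological group.

{\rm(b)} If $G$ acts transitively on the Menger curve, then $M_G$ is not
metrizable.
\end{thm}

Coverings have long been used in the study of minimal sets and of orbits in
continua; see \cite{CG,KR}. The absence of convergent sequences in
Stone--\v Cech compactifications of discrete sets was applied to metrizable
$M_G$ in \cite{Zu,BMT}. We combine these two ideas by replacing the fibres of
a covering of $M_G$ with their Stone--\v Cech compactifications.

Our arguments give no information on simply connected manifolds, and we have
not been able to answer the following questions.

\begin{Question}
Is the sphere $S^2$ of the form $M_G$? Is every closed manifold of this form
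homeomorphic to a compact Lie group?
\end{Question}

\begin{Question}
Does Theorem~\ref{two} hold for all closed connected manifolds of positive
dimension?
\end{Question}

\section{Proof of the main theorem}
We shall use the following known facts.
\begin{enumerate}
\item[(F1)] A discrete group $\Gamma$ acts freely on $\beta\Gamma$ \cite{El}.
The space $\beta\Gamma$ is totally disconnected, and its closed metrizable
subspaces are finite.
\item[(F2)] If a Polish group acts transitively on a Polish space, the orbit
maps are open (Effros \cite{Ef}).
\item[(F3)] A minimal compact $G$-space is covered by finitely many translates
of any non-empty open set. Hence a $G$-map between two such spaces takes
non-empty open sets to sets with interior points, and non-meagre sets to
non-meagre sets.
\item[(F4)] If $V$ is a normal subgroup of finite index in $G$, a minimal
compact $G$-space is a finite disjoint union of minimal compact $V$-spaces.
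\item[(F5)] Let $X$ be a compact metrizable $G$-space, and let $\bar G$ be the
closure of the image of $G$ in $H(X)$. Then $\bar G$ is Polish, and
$M_{\bar G}$ is a minimal $G$-space, hence an image of $M_G$. So if $M_G$ is
metrizable, or has a non-meagre orbit, the same is true of $M_{\bar G}$.
\end{enumerate}
We also need Proposition~\ref{section}, proved in the Appendix: if $V$ is an
open subgroup of $G$, then every $V$-map of a compact $V$-space onto $M_G$ has
a section which is a $V$-map.

Let $\Gamma$ be a discrete group. A {\em $\Gamma$-covering} is a locally
trivial principal $\Gamma$-bundle $p:E\to X$, with $\Gamma$ acting on the
left. It is {\em connected} if $E$ is connected. Suppose that $X$ is a
$G$-space. We say that a subgroup $V$ of $G$ {\em lifts to $E$} if $V$ has a
continuous action on $E$ which commutes with $\Gamma$ and makes $p$ a $V$-map.

\begin{prop}\label{lift}
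Let $X$ be a compact $G$-space.
\begin{enumerate}
\item[(a)] Let $E$ be a connected $\Gamma$-covering of $X$, and let $Z$ be the
centre of $\Gamma$. Then some open subgroup of $G$ lifts to the
$\Gamma/Z$-covering $E/Z$.
\item[(b)] Let $X$ be an ANR, and let $G_0$ consist of the elements of $G$
which are homotopic to the identity on $X$. Then $G_0$ is an open normal
subgroup of countable index, and it lifts to the $\pi_1(X)/J(X)$-covering
$\wt X/J(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The space $(E\times E)/\Gamma$ is a covering of $X\times X$. Its fibre
over $(x,x')$ is the set of $\Gamma$-equivariant bijections
$p^{-1}(x)\to p^{-1}(x')$. The identity maps form a section over the diagonal.
Like every section of a sheaf over a closed subset of a compact space, it
extends to a section $\tau$ over a neighbourhood $N$. The set
$W=\{g:(x,gx)\in N\text{ for all }x\in X\}$ is a neighbourhood of $1$ in $G$.
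For $g\in W$ put
$$
\hat g(e)=\tau(p(e),gp(e))(e).
$$
This is a homeomorphism of $E$ which covers $g$ and commutes with $\Gamma$,
and $\hat g(e)$ is continuous in $(g,e)$.

Let $V$ be the group of all $g\in G$ covered by a homeomorphism of $E$
commuting with $\Gamma$. It contains $W$, so it is open. Since $E$ is
connected, two such homeomorphisms over the same $g$ differ by an element of
$\Gamma$, and this element must be central. Hence $V$ acts on $E/Z$ by
homeomorphisms. The action is continuous on $W\times E/Z$, and therefore
everywhere.

(b) The space of self-maps of $X$ is separable, and sufficiently close maps
are joined by a homotopy with arbitrarily short tracks. Thus the normal
subgroup $G_0$ is open and has countable index. A homotopy from the identity
to $g\in G_0$ lifts to a homotopy from $\mathrm{id}_{\wt X}$ to a map
$\tilde g$ which covers $g$ and commutes with $\pi_1(X)$. Running one homotopy
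forwards and another backwards shows that $\tilde g$ is unique modulo $J(X)$.
Composing homotopies shows that $\tilde g\tilde h$ is a possible choice for
$\wt{gh}$. So $G_0$ acts on $\wt X/J(X)$. Now use the notation of (a) with
$E=\wt X$. If $g$ is close to $1$, the homotopy $h_t$ can be chosen with
$(x,h_tx)\in N$ for all $x$ and $t$. Its lift is given by $\tau(x,h_tx)$, so
$\tilde g=\hat g$. Continuity follows as in (a).
\end{proof}

\begin{prop}\label{phi}
Suppose that an open subgroup $V$ of $G$ lifts to a $\Gamma$-covering $\wt M$
of $M_G$. Then there is a $\Gamma$-map $\varphi:\wt M\to\beta\Gamma$ which is
constant on every $V$-orbit. If $\wt M$ is connected, $\Gamma$ is trivial.
\end{prop}

\begin{proof}
The quotient $Y=(\wt M\times\beta\Gamma)/\Gamma$ by the diagonal action is a
locally trivial bundle over $M_G$ with fibre $\beta\Gamma$, so it is compact.
Let $V$ act on $Y$ through the first factor. By Proposition~\ref{section},
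there is a $V$-equivariant section $s:M_G\to Y$. For $e\in\wt M$ lying over
$m\in M_G$, define $\varphi(e)$ by $s(m)=[e,\varphi(e)]$. Then $\varphi$ is
continuous, $\varphi(\gamma e)=\gamma\varphi(e)$ for $\gamma\in\Gamma$, and
$\varphi(ge)=\varphi(e)$ for $g\in V$. If $\wt M$ is connected, $\varphi$ is
constant and its value is fixed by $\Gamma$. By (F1), $\Gamma$ is trivial.
\end{proof}

Propositions~\ref{lift}(a) and~\ref{phi} give a result which needs no
assumption on $G$ or on $M_G$.

\begin{cor}\label{abelian}
If $M_G$ has a connected $\Gamma$-covering, then $\Gamma$ is abelian.\qed
\end{cor}

When $M_G$ is small, we can pass from $M_G$ to other minimal spaces.

\begin{prop}\label{finite}
Let $X$ be a compact $G$-space, and let $p:E\to X$ be a connected
$\Gamma$-covering with $\Gamma$ countable. Suppose that an open subgroup $V$
of $G$ acts minimally on $X$ and lifts to $E$. Then $\Gamma$ is finite in each
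of the following cases:
\begin{enumerate}
\item $M_G$ is metrizable;
\item $M_G$ has a non-meagre orbit, and $V$ is normal of finite index.
\end{enumerate}
\end{prop}

\begin{proof}
Take a $G$-map $f:M_G\to X$. The group $V$ lifts to the $\Gamma$-covering
$\wt M=\{(m,e)\in M_G\times E:f(m)=p(e)\}$ of $M_G$. Let $\varphi$ be as in
Proposition~\ref{phi}. We claim that some fibre $\varphi^{-1}(\xi)$ has
non-empty interior $D$. In case (1), $\wt M$ is locally compact and locally
metrizable, so $\varphi$ is locally constant by (F1). In case (2), $M_G$ has a
non-meagre $V$-orbit. Its preimage in $\wt M$ is non-meagre and is a single
orbit of $V\times\Gamma$. It is therefore covered by countably many fibres of
$\varphi$, and one of these closed sets has an interior point.

The set $D$ is $V$-invariant. Since $\Gamma$ acts freely on $\beta\Gamma$, it
contains at most one point of each $\Gamma$-orbit. Thus $D$ projects
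homeomorphically onto an open $V$-invariant set $O\sbs M_G$. This set is also
closed. In case (1), its complement is the projection of the open set
$\varphi^{-1}(\beta\Gamma\setminus\Gamma\xi)$. In case (2), $O$ is a finite
union of minimal compact $V$-spaces, by (F4). Hence $D$ is compact.

The image of $D$ in $E$ is compact and $V$-invariant, so it contains a minimal
compact $V$-space $K$. As $V$ is minimal on $X$, we have $p(K)=X$. The sets
$\gamma K$, $\gamma\in\Gamma$, form a locally finite closed cover of $E$. All
of them are minimal $V$-spaces, so any two are equal or disjoint. It follows
that $K$ is open. Since $E$ is connected, $E=K$. Thus $E$ is compact and
$\Gamma$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{lift}(b), the open subgroup $G_0$ lifts to the connected
covering $\wt X/J(X)$. So (b) follows from Proposition~\ref{phi}.

For (a), we first show that the countable discrete group $\Delta=G/G_0$ is
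finite. Take a $G$-map $\psi:M_G\to\beta\Delta$. If $M_G$ is metrizable, the
image of $\psi$ is finite by (F1). If $M_G$ has a non-meagre orbit, this orbit
is covered by countably many fibres of $\psi$, so some fibre has an interior
point. By (F3), the image is again finite. As $\Delta$ acts freely on the
image, $\Delta$ is finite. Since $X$ is connected, (F4) shows that $G_0$ acts
minimally on $X$. By Proposition~\ref{finite}, $\pi_1(X)/J(X)$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\pi$ be a finitely generated group whose centre has finite index. Then
$\pi$ has a central subgroup $A\cong\Z^r$ of finite index $k$, and the
transfer $\gamma\mapsto\gamma^k$ is a homomorphism $\pi\to A$.

(1) The conditions are necessary by Theorem~\ref{main}. Conversely, given
$\pi$ as above, choose a homomorphism $\pi\to SU(m)$ with kernel $A$. Together
with the transfer it embeds $\pi$ as a discrete cocompact subgroup in the
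simply connected group $L=SU(m)\times\R^r$, and $A$ becomes central in $L$.
The manifold $L/\pi$ has fundamental group $\pi$, and the compact Lie group
$L/A$ acts transitively on it. A compact group is its own universal minimal
space, so $L/\pi\in\mathcal A$. Also, every finitely generated abelian group
is the fundamental group of a product of a torus and groups $PSU(m_i)$.

(2) The fundamental group of a closed aspherical manifold is torsion-free. So
the transfer is injective, and the group is free abelian.

(3) The three surfaces are homogeneous spaces of compact Lie groups. All other
closed surfaces are excluded by (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curves}]
Let $X$ be a locally connected curve which contains two different simple
closed curves. Then $X$ contains a connected finite graph $T$ whose
fundamental group is the free group $F_2$. Since $\dim X=1$, there is a
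retraction $X\to T$. Pull back the universal covering of $T$ along it. We get
an $F_2$-covering $E$ of $X$. It is connected, because $X$ is path connected
and the part of $E$ over $T$ is connected.

(a) Suppose that a locally connected curve $X$ is $M_G$. By
Corollary~\ref{abelian} and the preceding paragraph, $X$ contains at most one
simple closed curve. If it contains one, this curve is invariant, hence equal
to $X$. Otherwise $X$ is a dendrite. It is not an arc, by minimality, so there
is a point $b$ such that $X\setminus\{b\}$ has three different components
$U_1,U_2,U_3$. They are open. Pick $a_i\in U_i$. Whatever the choice, $b$ is
the only point common to the three arcs that join the $a_i$. Hence every $g$
with $ga_i\in U_i$, $i=1,2,3$, fixes $b$ and preserves $U_1$. So the subgroup
$V=\{g:gb=b,\ gU_1=U_1\}$ is open. The disjoint sum of $U_1\cup\{b\}$ and
$X\setminus U_1$ is a compact $V$-space which maps onto $X$. This map has no
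continuous section, since $X$ is connected. This contradicts
Proposition~\ref{section}.

(b) Let $X$ be the Menger curve, and suppose that $M_G$ is metrizable. By
(F5), we may assume that $G$ is Polish. The centre of $F_2$ is trivial, so an
open subgroup $V$ lifts to $E$. The $V$-orbits in $X$ are open by (F2), and
thus $V$ is transitive. By Proposition~\ref{finite}, $F_2$ is finite, which
is absurd.
\end{proof}

\begin{remark}
The antipodal map of $S^2$ is not homotopic to the identity, so the projective
plane has trivial Gottlieb group. Hence the only closed connected surfaces of
the form $M_G$ are the torus and possibly the sphere.
\end{remark}

\section{The torus as a universal minimal space}
As in Pestov's proof for the circle, the main step towards
Theorem~\ref{torus} is to find fixed points for the stabilizer of a point. We
derive their existence from his theorem on $H_+[0,1]$.

Choose linear coordinates $(y,s)\in\R^{n-1}\times\R$ in $\R^n$ in which
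$v=(0,1)$, and denote the integer lattice by $\Lambda$. A lift of an element
of $G_v$ to $\R^n$ commutes with $\Lambda$. It maps each vertical line into a
countable union of vertical lines, hence into one of them. So it induces a
homeomorphism of $\R^{n-1}$. This homeomorphism commutes with the dense group
of translations coming from $\Lambda$, and is therefore itself a translation.

Let $H\sbs G_v$ be the stabilizer of $0$. We identify $g\in H$ with its lift
that fixes the origin. By what has just been said,
$g(y,s)=(y,g_y(s))$. Each $g_y$ is an increasing homeomorphism of $\R$,
$g_0(0)=0$, and
\begin{equation}\label{equiv}
g_{y+y_0}(s+s_0)=g_y(s)+s_0\qquad\text{for }(y_0,s_0)\in\Lambda.
\end{equation}

Let $\Sigma$ be the set of continuous functions $S:\R^n\to\R$ which are
non-decreasing in $s$ and satisfy $S(y+y_0,s+s_0)=S(y,s)+s_0$ for
$(y_0,s_0)\in\Lambda$. Equip $\Sigma$ with the supremum metric $d$. The group
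$H$ acts on $\Sigma$ by the homeomorphisms $(gS)(y,s)=g_y(S(y,s))$. On a
finite product of groups $H_+[a,0]$ we also use the supremum metric, which is
right-invariant.

\begin{prop}\label{approx}
Let $F\sbs H$ be finite and $\e>0$. There exist a group
$P=\prod_{i=1}^kH_+[a_i,0]$, elements $\lambda^g\in P$ for $g\in F$, and a
1-Lipschitz map $\Psi:P\to\Sigma$ such that
$$
d\bigl(g\Psi(\lambda),\Psi(\lambda^g\lambda)\bigr)\le\e
\qquad\text{for all }g\in F,\ \lambda\in P.
$$
\end{prop}

\begin{proof}
Choose a closed ball $K\sbs\R^{n-1}$ around $0$ such that $|g_y(0)|<\e$ for
$y\in K$ and $g\in F$. Put
$$
T=(K\times\{0\})+\Lambda,\qquad T^\circ=(\Int K\times\{0\})+\Lambda.
$$
By \eqref{equiv}, $|g_y(s)-s|<\e$ for $(y,s)\in T$ and $g\in F$. Since the
linear flow on $\T^n$ is minimal, there is $C$ such that every vertical
segment of length $C$ meets $T^\circ$.

Given $y\in K$, pick $a<0$ with $(y,a)\in T^\circ$. For $g\in F$, compose
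$g_y$ with the increasing affine map of $[g_y(a),g_y(0)]$ onto $[a,0]$. The
result is an element of $H_+[a,0]$ which differs from $g_y$ by less than $\e$
on $[a,0]$. For all $y'$ in a small closed ball around $y$, it also differs
from $g_{y'}$ by less than $\e$, and $(y',a)\in T$. By compactness we obtain
closed balls $D_1,\dots,D_k$, numbers $a_i<0$ and elements
$\lambda_i^g\in H_+[a_i,0]$ such that
\begin{enumerate}
\item the concentric balls $D_i'$ of half the radius cover $K$;
\item $D_i\times\{a_i\}\sbs T$;
\item $|g_y(s)-\lambda_i^g(s)|<\e$ for $y\in D_i$, $s\in[a_i,0]$, $g\in F$.
\end{enumerate}
This defines $P$ and $\lambda^g=(\lambda^g_i)$.

Choose continuous functions $b_i:D_i\to[a_i,0]$ equal to $0$ on $D_i'$ and to
$a_i$ on the boundary of $D_i$. Put $R_i=D_i\times[a_i,\infty)$, and define
$u_i:R_i\to[a_i,0]$ by $u_i(y,s)=\min\{s,b_i(y)\}$. For $\lambda\in P$ and
$x=(y,s)\in\R^n$ put
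\begin{equation}\label{max}
\Psi(\lambda)(x)=\max\bigl\{s_0+\lambda_i(u_i(x-\ell))\bigr\},
\end{equation}
where the maximum is over all $i\le k$ and $\ell=(y_0,s_0)\in\Lambda$ with
$x-\ell\in R_i$. Call a term of this maximum {\em interior} if
$x-\ell\in\Int R_i$. Observe that
\begin{equation}\label{obs}
\text{if $c\le s$ and $(y,c)\in T$, then some interior term equals $c$.}
\end{equation}
Indeed, take $\ell=(y_0,c)\in\Lambda$ with $y-y_0\in K$, and take $i$ with
$y-y_0\in D_i'$. Then $x-\ell\in\Int R_i$ and $u_i(x-\ell)=0$.

In particular, some term is at least $s-C$. Every term is at most $s_0$, and
$x-\ell\in R_i$ implies $s_0\le s-a_i$ and $y_0\in y-D_i$. So for $x$ in a
bounded set only finitely many pairs $(i,\ell)$ matter. Hence the maximum
exists, and $\Psi(\lambda)$ is upper semicontinuous because the sets $R_i$ are
closed. In a term which is not interior we have $u_i(x-\ell)=a_i$, so the term
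equals $c=s_0+a_i$. Here $c\le s$, and $(y,c)\in T$ by (2). Thus \eqref{obs}
shows that the maximum is always attained at an interior term. It follows that
$\Psi(\lambda)$ is also lower semicontinuous.

When $s$ increases, no term disappears or decreases. Translating $x$ by
$(y_0,s_0)\in\Lambda$ adds $s_0$ to the maximum. So
$\Psi(\lambda)\in\Sigma$, and it is clear from \eqref{max} that $\Psi$ is
1-Lipschitz. Finally, $g_y$ is increasing, so by \eqref{equiv}
$$
(g\Psi(\lambda))(x)=
\max\bigl\{s_0+g_{y-y_0}\bigl(\lambda_i(u_i(x-\ell))\bigr)\bigr\}.
$$
By (3), each term here is within $\e$ of the corresponding term of
$\Psi(\lambda^g\lambda)(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus}]
Let $Y$ be a compact $G_v$-space, and fix $z_0\in Y$. If $S\in\Sigma$ is
strictly increasing in $s$, the map $(y,s)\mapsto(y,S(y,s))$ induces an
element $h_S\in G_v$. Such $S$ are dense in $\Sigma$, as one sees from the
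functions $(1-t)S+ts$. The homeomorphism $h_Sh_{S'}^{-1}$ moves points along
the leaves by at most $d(S,S')$ in the parameter $s$. Since $Y$ is compact,
$S\mapsto h_Sz_0$ is therefore uniformly continuous. It extends to a uniformly
continuous map $\zeta:\Sigma\to Y$, and $\zeta(gS)=g\zeta(S)$ for $g\in H$.

Let $F\sbs H$ be finite, and let $U$ be a closed neighbourhood of the diagonal
in $Y\times Y$. Choose $\e>0$ such that $d(S,S')\le\e$ implies
$(\zeta(S),\zeta(S'))\in U$, and apply Proposition~\ref{approx}. The map
$\zeta\Psi:P\to Y$ is uniformly continuous for the right uniformity of $P$. So
it extends to a map $\eta$ on the Samuel compactification $\mathcal S(P)$,
which is a compact $P$-space (the greatest ambit, see \cite{P,U}). By
continuity,
$$
(g\eta(\omega),\eta(\lambda^g\omega))\in U
\qquad\text{for all }\omega\in\mathcal S(P),\ g\in F.
$$
Every compact $H_+[0,1]$-space has a fixed point \cite{P}, and this property
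passes to finite products. So we can take $\omega$ fixed by $P$. Then
$z=\eta(\omega)$ satisfies $(gz,z)\in U$ for all $g\in F$. Since $F$ and $U$
were arbitrary, compactness gives a point $z\in Y$ fixed by $H$.

The group $G_v$ contains the translations $t_x$, $x\in\T^n$, and
$t_{gx}^{-1}gt_x\in H$ for $g\in G_v$. Thus $x\mapsto t_xz$ is a $G_v$-map
$\T^n\to Y$. As $\T^n$ is minimal, it is universal.

Every minimal compact $G_v$-space is now the image of a $G_v$-map $f$ defined
on $\T^n$. Suppose that $f$ is not injective. After a translation, $f(x)=f(0)$
for some $x\ne0$, and then $f$ is constant on $Hx$. One of the two half-leaves
starting at $x$ misses $0$. Homeomorphisms which preserve each leaf and are
supported in small flow boxes missing $0$ can be composed to move $x$ to any
point of this half-leaf. Hence $Hx$ is dense, and $f$ is constant.
\end{proof}

\begin{remark}
There are continuum many non-isomorphic topological groups $G_v$ in each
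dimension $n\ge2$. Indeed, by the uniqueness of $M_G$, an isomorphism
$G_v\to G_{v'}$ is induced by a homeomorphism of $\T^n$. The leaf through $x$
is the union of the orbits of $x$ under all point stabilizers, so this
homeomorphism takes leaves to leaves. Its linear part in $GL_n(\Z)$ then takes
$\R v$ to $\R v'$.
\end{remark}

\section{Doubly transitive groups}
The proof of Theorem~\ref{two} uses chains of closed sets, which were brought
into the subject by Uspenskij \cite{U}. The idea of separating chains by
winding them in opposite directions comes from \cite{GTZ} and was developed in
\cite{BCV}. In our situation the group need not contain elements of small
support, and we obtain the winding from the Effros theorem. Displacement in a
covering was used to measure homeomorphisms in \cite{MR}.

Let $G$ and $X$ be as in Theorem~\ref{two}, with $M_G$ small. By (F5) and
\cite{BMT}, we may assume that $G$ is Polish and that $M_G$ has a non-meagre
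orbit. Put $V=G_0$. We saw in the proof of Theorem~\ref{main} that this open
normal subgroup has finite index. By (F2), its orbits in $X$ and in the space
$X^{(2)}$ of pairs of distinct points are open. Every continuum has non-cut
points, so by homogeneity each set $X\setminus\{x\}$ is connected. It follows
that $V$ is 2-transitive.

By Theorem~\ref{main}, the centre of the infinite group $\pi_1(X)$ has finite
index. The transfer then yields a non-zero homomorphism $\pi_1(X)\to\Z$, which
is induced by a map $\theta:X\to\R/\Z$. For $g\in V$, the map
$\theta\circ g-\theta$ is null-homotopic, so it has a lift $d_g:X\to\R$. Put
$$
\kappa(g,x,z)=d_g(z)-d_g(x),\qquad w(g)=\max_{x,z\in X}\kappa(g,x,z).
$$
These functions do not depend on the lift and are continuous. We have
\begin{equation}\label{cocycle}
\kappa(gh,x,z)=\kappa(g,hx,hz)+\kappa(h,x,z),
\end{equation}
and hence $w(gh)\le w(g)+w(h)$.

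\begin{prop}\label{wind}
Suppose that $w$ is unbounded, and let $(x,z)\in X^{(2)}$. Then there are
$g_j\in V$ such that the functions $\kappa(g_j,x,\cdot)$ are uniformly bounded
below and $\kappa(g_j,x,z)\to+\infty$. The same holds with $-\kappa$ in place
of $\kappa$.
\end{prop}

\begin{proof}
Choose $k_j\in V$ and $a_j,b_j\in X$ with
$\kappa(k_j,a_j,b_j)=w(k_j)\to\infty$. Then $\kappa(k_j,a_j,\cdot)\ge0$. Fix a
metric on $X$ and $\delta>0$ such that no two $\delta$-balls cover $X$. Pick
$e_j$ at distance at least $\delta$ from both $a_j$ and $b_j$. If the numbers
$\kappa(k_j,a_j,e_j)$ are bounded, put $(x_j,z_j)=(e_j,b_j)$. Otherwise pass
to a subsequence along which they tend to infinity, and put
$(x_j,z_j)=(a_j,e_j)$. In both cases the functions $\kappa(k_j,x_j,\cdot)$ are
uniformly bounded below, $\kappa(k_j,x_j,z_j)\to+\infty$, and the pairs
$(x_j,z_j)$ lie in a compact subset of $X^{(2)}$.

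The sets $\{(hx,hz):h\in V,\ w(h)<m\}$, $m=1,2,\dots$, are open by (F2) and
increase to $X^{(2)}$. So $(x_j,z_j)=(h_jx,h_jz)$ with $w(h_j)$ bounded. By
\eqref{cocycle}, the elements $g_j=k_jh_j$ are as required. For the last
assertion, replace $\theta$ by $-\theta$.
\end{proof}

\begin{prop}\label{bounded}
The function $w$ is bounded.
\end{prop}

\begin{proof}
Put $B=X\times[-\infty,+\infty]$. For $x\in X$, let $B_x$ be the set of
$(z,t)\in B$ such that $t=\pm\infty$ or $t\equiv\theta(z)-\theta(x)$ modulo
$1$. For $g\in V$ the homeomorphism
$$
g^x(z,t)=(gz,\,t+\kappa(g,x,z))
$$
of $B$ takes $B_x$ to $B_{gx}$ and $(x,0)$ to $(gx,0)$. Let $\Exp B$ be the
hyperspace of non-empty closed subsets of $B$, with the Vietoris topology. Let
$\Phi$ be the set of pairs $(x,C)\in X\times\Exp\Exp B$ such that
\begin{enumerate}
\item $C$ is linearly ordered by inclusion and is connected in $\Exp B$;
\item $\{(x,0)\}\in C$, and some member of $C$ meets $X\times\{\pm\infty\}$;
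\item all members of $C$ are contained in $B_x$.
\end{enumerate}
These conditions are closed. To see that $\Phi\ne\emptyset$, run infinitely
many times through a loop at $x$ on which $\theta$ has positive degree. This
lifts to a path $\rho:[0,\infty)\to B_x$ from $(x,0)$ along which
$t\to+\infty$. The sets $\rho[0,s]$ and the closure of their union form a
suitable $C$. By \eqref{cocycle}, the formula $g(x,C)=(gx,g^xC)$ makes $\Phi$
a compact $V$-space.

Proposition~\ref{section}, applied to $M_G\times\Phi$, gives a $V$-map
$M_G\to\Phi$. By (F4), some minimal compact $V$-subspace of $M_G$ has a
non-meagre orbit. Its image $N\sbs\Phi$ is minimal, and by (F3) it has a
non-meagre orbit $V\nu$, where $\nu=(x,C)$. The Polish group $V$ is covered by
countably many translates of $U=\{g:w(g)<1\}$. Hence the closure of $U\nu$ has
an interior point in $N$, and finitely many of its translates cover $N$. Since
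$w$ is subadditive, there is $R$ such that $\{g\nu:w(g)\le R\}$ is dense in
$N$.

Call $F\in\Exp B$ {\em bounded} if $F\sbs X\times\R$. Let $r(F)$ and $l(F)$ be
the maxima of $t$ and of $-t$ on such a set. The bounded sets form an open
subset of $\Exp B$, on which $r$ and $l$ are continuous. We claim that no
bounded members $F,F'$ of two chains occurring in $N$ satisfy
\begin{equation}\label{incomp}
r(F)>r(F')+2R,\qquad l(F')>l(F)+2R.
\end{equation}
Otherwise, by density, \eqref{incomp} would hold for some sets $g^xF_1$ and
$h^xF_2$, where $F_1,F_2\in C$ are bounded and $w(g),w(h)\le R$. The maps
$g^x$ and $h^x$ change $t$ by at most $R$. So $r(F_1)>r(F_2)$ and
$l(F_2)>l(F_1)$. This is impossible, since one of $F_1,F_2$ contains the
other.

The connected set $C$ is not a singleton, so it has a member
$F_0\ne\{(x,0)\}$ contained in $X\times(-1,1)$. Take $(z,t)\in F_0$ different
from $(x,0)$. By (3), $z\ne x$. Suppose that $w$ is unbounded, and let $g_j$
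and $h_j$ be the sequences given by Proposition~\ref{wind} for $\kappa$ and
for $-\kappa$. Then $l(g_j^xF_0)$ and $r(h_j^xF_0)$ are bounded above, whereas
$r(g_j^xF_0)$ and $l(h_j^xF_0)$ tend to $+\infty$. For large $j$ the sets
$F=g_j^xF_0$ and $F'=h_j^xF_0$ satisfy \eqref{incomp}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Fix $(x,z)\in X^{(2)}$ and a real number $t\equiv\theta(z)-\theta(x)$. Let
$V_x$ be the stabilizer of $x$ in $V$. On the stabilizer of the pair $(x,z)$,
the function $\kappa(\cdot,x,z)$ is a homomorphism to $\R$. It is bounded by
Proposition~\ref{bounded}, so it vanishes. By \eqref{cocycle}, the formula
$$
\psi(gz)=t+\kappa(g,x,z),\qquad g\in V_x,
$$
therefore defines a function $\psi:X\setminus\{x\}\to\R$. It is continuous by
(F2), and it is a lift of $\theta-\theta(x)$.

Let $O$ be a connected open neighbourhood of $x$ on which $\theta-\theta(x)$
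has a continuous lift $\psi_0$. The function $\psi-\psi_0$ on
$O\setminus\{x\}$ is continuous and integer-valued. It is not constant, for
otherwise $\psi$ would extend to $X$ and $\theta$ would be null-homotopic.
Thus $O\setminus\{x\}$ is disconnected, that is, $x$ is a local separating
point. This holds for every $x\in X$.

By a theorem of Whyburn \cite[Chapter III, \S9]{Wh}, all but countably many
local separating points of a metrizable continuum have order two, that is,
have arbitrarily small neighbourhoods with two-point boundaries. Since $X$ is
homogeneous, all its points have order two. A metrizable continuum with this
property is a simple closed curve \cite[Chapter IX]{Na}.
\end{proof}

\section{Appendix: Sections over open subgroups}
The following proposition is an application of the standard operation of
co-induction. When $M_G$ is a point, it reduces to the known fact that open
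subgroups of extremely amenable groups are extremely amenable \cite{BPT}.

\begin{prop}\label{section}
Let $V$ be an open subgroup of a topological group $G$, let $Y$ be a compact
$V$-space, and let $q:Y\to M_G$ be a surjective $V$-map. Then there is a
$V$-map $s:M_G\to Y$ with $qs=\mathrm{id}$.
\end{prop}

\begin{proof}
Let $\widehat Y$ be the set of pairs $(m,\sigma)\in M_G\times Y^G$ such that
$$
q(\sigma(g))=gm,\qquad\sigma(kg)=k\sigma(g)\qquad(g\in G,\ k\in V).
$$
It is closed in the product. It is non-empty, because for a given $m$ we can
choose $\sigma(g)\in q^{-1}(gm)$ at will on a set of representatives of the
cosets $Vg$. Let $G$ act on $\widehat Y$ by $h(m,\sigma)=(hm,h\sigma)$, where
$(h\sigma)(g)=\sigma(gh)$. Fix $g,h_0\in G$. For $h$ in the neighbourhood
$g^{-1}Vgh_0$ of $h_0$ we have
$$
\sigma(gh)=(ghh_0^{-1}g^{-1})\,\sigma(gh_0),
$$
and the right side is continuous in $(h,\sigma)$. Thus $\widehat Y$ is a
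compact $G$-space.

Take a $G$-map $f:M_G\to\widehat Y$. Its composition with the projection
$\widehat Y\to M_G$ is a $G$-map $a:M_G\to M_G$, and every such map is
bijective \cite{Aus}, \cite[Proposition 3.3]{U}. Write
$f(a^{-1}(m))=(m,\sigma_m)$ and put $s(m)=\sigma_m(1)$. Then $s$ is
continuous and $qs(m)=m$. For $k\in V$ we have
$s(km)=\sigma_m(k)=k\sigma_m(1)=ks(m)$.
\end{proof}

\end{document}
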